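# Serial Dependence Improves Conditional Extreme Value Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conditional Hill estimator of a mixing time series is known to have the same limit law as for independent data. We show that one can do strictly better whenever extremes cluster. With the same threshold and bandwidth, and without a parametric model for the dependence, our estimator divides the asymptotic standard deviation by $\lambda=1/2+\sqrt{1/4+J}$. Here $J$ is a Fisher information of the spectral tail process, and it vanishes only under extremal independence. A local asymptotic minimax bound for Markov dependence shows that this factor is optimal. If the spectral tail process has an isolated atom, as for moving maxima, the same estimator converges polynomially faster than any estimator can for independent data. For a scalar covariate it then attains, up to logarithms, the optimal rate of the problem without covariates.

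## 1. Introduction

Conditional tail estimation is short of data twice over: it uses only observations whose covariate is near the point of interest, and of these only the largest. In applications the observations also form a time series whose extremes come in clusters. This paper asks how accurately the conditional tail index can be estimated from such a series.

Without covariates, clustering is a cost. It inflates the asymptotic variance of the estimator of Hill (1975), as shown by Hsing (1991) and Drees (2000); see Kulik and Soulier (2020) for a full account. With covariates the cost disappears, because two members of a cluster rarely fall in the same covariate window. Bladt, Glargaard and Henningsen (2025) proved that the kernel Hill estimator of a $\beta$-mixing series has the limit law known from independent data, and Daouia, Stupfler and Usseglio-Carleve (2023) obtained results of this kind for extremal regression. Smoothing in time is treated by Li and Peng (2026). The optimality theory of Hall and Welsh (1984) and Drees (2001) concerns independent samples, and we know of no counterpart for conditional extremes of time series.

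We show that a series with clustered extremes is *more* informative than an independent sample. The neighbours in time of an extreme observation are noisy measurements of its position in the conditional distribution. Under joint regular variation, the noise does not depend on that position. The neighbours' own covariates are scattered over the covariate space, so the errors made in standardising them average out. They therefore reveal part of the sampling error of the Hill estimator, which can be subtracted. This leads to three results.

1. A data-driven correction reduces the asymptotic variance by the factor $\lambda^2$, which exceeds one whenever extremes cluster (Theorem 1).
2. Under smooth Markov dependence no estimator does better, even if the dependence structure is known (Theorem 2).
3. For discrete clusters the rate itself changes (Theorems 3 and 4). With one Lipschitz covariate and second order parameter $\rho$, the error is $n^{-\rho/(2\rho+1)}$ up to logarithms. For independent data, no estimator improves on $n^{-\rho/(3\rho+1)}$ by more than a logarithmic factor.

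The closest earlier ideas are the following. Ahmed and Einmahl (2019) and Ahmed, Einmahl and Zhou (2025) improve tail index estimators using a tail dependent variable for which a longer sample is available. Here no extra sample is needed. Xiao, Linton, Carroll and Mammen (2003) exploit autocorrelated errors in kernel mean regression, and Chen, Wu and Yi (2009) estimate the margin of a Markov chain efficiently when its copula is parametric. From semiparametric theory we borrow the one-step correction with sample splitting (Bickel, 1982; Schick, 1986) and the use of a growing family of moment conditions (Newey, 1988).

Section 2 defines the estimator and Section 3 states the main results. Section 4 verifies the conditions for concrete models and derives rates, and Section 5 concludes. All proofs are in the appendices.

## 2. The estimator

### 2.1. Notation and setting

Let $\{(X_t,Y_t),t\in\mathbb Z\}$ be stationary and observed for $1\le t\le n$, with $X_t\in[0,1]^d$ and $Y_t>0$. The distribution function $F^{x'}$ of $Y_0$ given $X_0=x'$ is continuous with infinite right endpoint. Fix an interior point $x$ at which $\overline F^x$ is regularly varying with index $-1/\gamma(x)$. The scores
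$$\xi_t=-\log\overline F^{X_t}(Y_t)$$
are standard exponential. Each $\xi_t$ is independent of $X_t$, but the two processes need not be independent. The law of $\{(X_t,\xi_t)\}$ is fixed throughout. The margins $F^{x'}$ may change with $n$, so that our results are uniform and cover local alternatives.

Let $k=k_n$ be an intermediate sequence and $h=h_n\to0$ a bandwidth. Partition $[0,1]^d$ into boxes, called cells, with sides between $h$ and $4h$, one of which is $W=x+[-h,h]^d$. Put
$$m=k\Pr(X_0\in W),\qquad u=\log(n/k),\qquad N=\lceil\log\log n\rceil,$$
$$s(x',y)=-\log\overline F^{x'}(y)-u,\qquad s_t=s(X_t,Y_t)=\xi_t-u.$$
Thus $m$ is the expected number of exceedances in $W$. For the uniform kernel, the theorem of Bladt et al. (2025) on the conditional Hill estimator reads
$$\sqrt m\,\{\widehat\gamma_n(x)/\gamma(x)-1\}\overset d\to \mathrm N(0,1).\tag{1}$$

### 2.2. The information in a cluster

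Let $D^t=(\xi_{t+j}-\xi_t)_{j\ne0}$. We shall assume that, given $X_0\in W$ and a large $\xi_0$, the law of $D^0$ is close to that of a sequence $D=(D_j)_{j\neq0}$ with values in $[-\infty,\infty)$. Then $(e^{D_j})$ is the spectral tail process (Basrak and Segers, 2009) of $\{e^{\xi_t}\}$, conditionally on $X_0=x$.

A *test function* is a finite linear combination of finite products $\prod_j f_j(z_j)$, where $f_j\in C_c^2(\mathbb R)$ and $f_j(-\infty)=0$. For a test function $\psi$, write $\dot\psi=-\sum_j\partial_j\psi$ and
$$\mu(\psi)=\mathbb E\psi(D),\qquad B(\psi)=\mathbb E\dot\psi(D),\qquad V(\psi)=\operatorname{var}\psi(D).$$
With $0/0=0$, define
$$J=\sup_\psi\frac{B(\psi)^2}{V(\psi)}\in[0,\infty],\qquad \lambda=\frac12+\sqrt{\frac14+J}.$$
So $J$ is the Fisher information for a common shift of all the $D_j$, in the variational form of Huber (1981). We say that $D$ has an *isolated atom* if some $D_j$ has an atom at a real point and no other mass in a neighbourhood of that point.

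**Proposition 1.** *We have $J=0$ if and only if $D_j=-\infty$ almost surely for every $j\neq0$. If $D$ has an isolated atom, then $J=\infty$.*

### 2.3. The corrected Hill estimator

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R,e^{-s}\mathrm ds)$, and set
$$L_1(s)=(s-1)1_{\{s>0\}},\qquad L_2(s)=(s^2/2-2s+1)1_{\{s>0\}}.$$
Let $\mathcal A=\{1+i/N:1\le i\le N^2\}\cup\{\infty\}$. Put $w_\infty=L_1$ and, for finite $a\in\mathcal A$,
$$w_a(s)=\Big(s-1+\frac1a\Big)1_{\{s>0\}}-\frac{1-1/a}{1-e^{-(a-1)N}}\,e^{as}1_{\{-N<s\le0\}}.$$
Let $\Omega_a(s)=\int_{-\infty}^sw_a$. Each of $L_1,L_2,w_a,\Omega_a$ integrates to zero against $e^{-s}\mathrm ds$. Our estimating functions and their variances are
$$\Psi_{a,\psi}(s,z)=L_1(s)+B(\psi)\{L_2(s)-\Omega_a(s)\}+w_a(s)\{\psi(z)-\mu(\psi)\},\tag{2}$$
$$\sigma^2(a,\psi)=\|L_1+B(\psi)(L_2-\Omega_a)\|^2+\|w_a\|^2V(\psi).\tag{3}$$
The choice $\psi=0$ gives the influence function of the Hill estimator.

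Let $\psi_1,\psi_2,\ldots$ list all finite products of bumps $(1-(z_j-p_j)^2/q_j^2)_+^3$ with rational $p_j$ and $q_j>0$. By inserting zero functions in the list, we arrange that $\psi_i$ involves only lags $|j|\le i$ and bumps supported in $[-i,i]$, and has $C^2$-norm at most $i$. Put
$$\mathcal F=\Big\{\sum_{i\le N}c_i\psi_i:\ |c_i|\le N\Big\}.$$

Let $I$ and $I'$ consist of the first and the last $n'=\lfloor n/2-n/\log n\rfloor$ indices in $\{N+1,\ldots,n-N\}$.

*Step 1 (standardisation).* For a cell $C$, let $n_C=\#\{t\in I:X_t\in C\}$ and $k_C=\lfloor n_Ck/n\rfloor$. Define the rank score
$$\widehat R(x',y)=\log\frac{k_C}{1+\#\{t\in I:X_t\in C,\ Y_t\ge y\}},\qquad x'\in C.$$
Let $\widehat y$ be the $(k_W+1)$-th largest of the $Y_t$ with $t\in I$ and $X_t\in W$. Let $\widehat\gamma=k_W^{-1}\sum\log_+(Y_t/\widehat y)$ be the Hill estimator of these observations. For any $t$ with $X_t\in W$, put
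$$\widehat s_t=\begin{cases}\log(Y_t/\widehat y)/\widehat\gamma,&Y_t>\widehat y,\\ \widehat R(X_t,Y_t),&Y_t\le\widehat y,\end{cases}\qquad \widehat D^t_j=\widehat R(X_{t+j},Y_{t+j})-\widehat s_t.$$

*Step 2 (selection).* Let $\widehat\mu,\widehat B,\widehat V$ be the versions of $\mu,B,V$ under the empirical law of those $\widehat D^t$ with $t\in I$, $X_t\in W$ and $0<\widehat s_t\le1$. Inserting them in (2) and (3) gives $\widehat\Psi_{a,\psi}$ and $\widehat\sigma(a,\psi)$. Choose $(a,\psi)\in\mathcal A\times\mathcal F$ to minimise $\widehat\sigma$, and put $\widehat\Psi_t=\widehat\Psi_{a,\psi}(\widehat s_t,\widehat D^t)$.

*Step 3 (correction).* Put
$$\widetilde\gamma^{(1)}=\widehat\gamma\Big(1+\frac1{k_W}\sum_{t\in I'}1_{\{X_t\in W\}}\widehat\Psi_t\Big).$$
Define $\widetilde\gamma^{(2)}$ by exchanging $I$ and $I'$. The estimator is $\widetilde\gamma_n(x)=(\widetilde\gamma^{(1)}+\widetilde\gamma^{(2)})/2$. It is set to one if any step is undefined.

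Observations below the threshold or outside $W$ enter only through their ranks within cells. The estimator thus fits a Pareto law on the same region as the Hill estimator.

*Example.* For $a=\infty$, (2) becomes $L_1(s)\{1-B(\psi)+\psi(z)-\mu(\psi)\}$. The correction then measures the empirical covariance between the size of an exceedance and the shape of its cluster. The variance is $\{1-B(\psi)\}^2+V(\psi)$, with infimum $1/(1+J)$. The ranks below the threshold improve this to $1/(\lambda+J)=\lambda^{-2}$.

## 3. Main results

### 3.1. Central limit theorem

For two laws of sequences, let $\operatorname{dist}_N$ be the largest difference in expectation over functions of $(z_j\vee(-N))_{0<|j|\le N}$ that are bounded by one and $1$-Lipschitz in the maximum norm.

**Condition 1.** There are constants $M,\varepsilon>0$, numbers $b=b_n\ge0$ and integers $r=r_n\ge\log n$ such that the following hold for large $n$.

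- **1.1.** The density of $X_0$ lies between $1/M$ and $M$. For $j\ne0$, the conditional density of $X_j$ given $(X_0,\xi_0)$ is at most $M$ when $X_0\in W$.
- **1.2.** The $\beta$-mixing coefficients of $\{(X_t,\xi_t)\}$ satisfy $n\beta(r)\to0$.
- **1.3.** For all $v\ge u-2N$, $\operatorname{dist}_N\{\mathcal L(D^0\mid X_0\in W,\xi_0>v),\mathcal L(D)\}\le b$.
- **1.4.** If $x',x''$ lie in the same cell and $s(x',y)\ge-3N$, then $|s(x'',y)-s(x',y)|\le b(1+|s(x',y)|)$.
- **1.5.** For some $c_n$, $|s(x,y)-\log(y)/\gamma(x)-c_n|\le b(1+|s(x,y)|)$ whenever $s(x,y)\ge-\varepsilon$.
- **1.6.** With $\Delta_n=b+r/m+\sqrt{r/k}$, we have $k/n+\Delta_n\le n^{-\varepsilon}$.

Conditions 1.4 and 1.5 quantify the usual smoothing and second order biases. Condition 1.3 is joint regular variation with a rate. It is the structure that the Hill estimator leaves unused.

**Theorem 1.** *Assume Condition 1 and $\sqrt m\,\Delta_n\le n^{-\varepsilon}$. Then*
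$$\sqrt m\,\{\widetilde\gamma_n(x)/\gamma(x)-1\}\overset d\to\mathrm N(0,\lambda^{-2}),$$
*where the limit is zero if $J=\infty$.*

By Proposition 1, this improves on (1) as soon as there is extremal dependence at a single lag. The law of $D$ need not be smooth.

*Remark.* The gain carries over to conditional value at risk. Let $q$ and $Q$ be the quantiles of $F^x$ at levels $1-k/n$ and $1-p_n$, where $\ell_n=\log\{k/(np_n)\}\to\infty$. Condition 1.5 gives $\log(Q/q)=\gamma(x)\ell_n\{1+O(b)\}$. Hence, if $\widehat q/q=1+O_{\Pr}(m^{-1/2})$, the Weissman (1978) estimator $\widehat Q=\widehat q\exp\{\ell_n\widetilde\gamma_n(x)\}$ satisfies
$$\frac{\sqrt m}{\gamma(x)\ell_n}\log(\widehat Q/Q)\overset d\to\mathrm N(0,\lambda^{-2}).$$

### 3.2. Efficiency

We perturb the margins on $W$ and keep the law of $\{(X_t,\xi_t)\}$. Let $\Phi$ be the class of smooth functions $\phi$ that vanish near $-\infty$ and have slope one on a neighbourhood of $[0,\infty)$. Let $T_\vartheta$ be the flow given by $\partial_\vartheta T_\vartheta=\phi\circ T_\vartheta$ and $T_0=\mathrm{id}$. The law $\Pr_\theta$ is obtained by replacing $s(x',y)$ with $T_{-\theta/\sqrt m}(s(x',y))$ for $x'\in W$. This preserves the Pareto form above the threshold, and the tail index becomes $\gamma_\theta(x)=\gamma(x)e^{\theta/\sqrt m}$.

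**Condition 2.** The process $\{\xi_t\}$ is independent of $\{X_t\}$, and is a Markov chain with a positive, continuously differentiable transition density. The Fisher information $J(v)$ about $v$ in the law of $(\xi_{-1},\xi_1)$ given $\xi_0=v$ satisfies $\limsup_{v\to\infty}J(v)\le J<\infty$.

**Theorem 2.** *Assume Condition 2 and the hypotheses of Theorem 1. Every sequence of estimators $\check\gamma_n$, even one that uses the law of $\{(X_t,\xi_t)\}$, satisfies*
$$\sup_{\phi\in\Phi}\lim_{A\to\infty}\liminf_{n\to\infty}\sup_{|\theta|\le A}\mathbb E_\theta\Big[\min\big\{m(\check\gamma_n/\gamma_\theta(x)-1)^2,\,4A^2\big\}\Big]\ge\lambda^{-2}.$$
*Equality holds for $\widetilde\gamma_n(x)$.*

In this class, the variance of the conditional Hill estimator is therefore optimal if and only if extremes do not cluster. Moreover, not knowing the dependence structure costs nothing asymptotically.

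### 3.3. Faster rates

**Theorem 3.** *Assume Condition 1 and that $D$ has an isolated atom. Then, for some constant $C$,*
$$\widetilde\gamma_n(x)/\gamma(x)-1=O_{\Pr}\Big\{\Big(b+\frac rm+\sqrt{\frac rk}\Big)(\log n)^C\Big\}.$$

The usual stochastic error $m^{-1/2}$ is absent. Up to the mixing factor $r$, it is replaced by its square and by the error $k^{-1/2}$ of a problem without covariates.

## 4. Second order conditions and choice of sequences

Let $\mathcal H(\rho,K)$ be the class of continuous margins with
$$\big|\log\overline F^{x'}(y)+\alpha(x')\log y-c(x')\big|\le Ky^{-\rho\alpha(x')},\qquad y\ge K,\ x'\in[0,1]^d,$$
where $\alpha=1/\gamma$ and $c$ are $K$-Lipschitz, $1/K\le\alpha\le K$ and $|c|\le K$. The matching assumption on the dependence is that, for some $K'$ and all $l\ge1$, $v>0$ and $x'$,
$$\operatorname{dist}_l\{\mathcal L(D^0\mid X_0=x',\xi_0>v),\mathcal L(D)\}\le e^{K'l}(|x'-x|+e^{-\rho v}).\tag{4}$$

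**Lemma 1.** *Let $\{\xi_t\}$ be independent of $\{X_t\}$. In both cases below, $\{\xi_t\}$ is geometrically $\beta$-mixing.*

*(a) Let $\{\xi_t\}$ be stationary reflected Brownian motion with drift $-\omega^2/2$ and variance $\omega^2$, observed at integer times. Then (4) holds for every $\rho$, Condition 2 holds, and $J=2/\omega^2$.*

*(b) Let $\{\xi_t\}$ be the exponential scores of the moving maximum $\max_{0\le i\le q}\pi_iP_{t-i}$. Here the $P_t$ are independent unit Fréchet variables, and the weights $\pi_i\ge0$ sum to one, with at least two positive. Then (4) holds for $\rho\le1$, and $D$ has an isolated atom.*

Model (a) has the Brown–Resnick tail process. For $\omega=1$ we get $\lambda=2$, so the variance in (1) is divided by four.

**Theorem 4.** *Assume Condition 1.1, geometric $\beta$-mixing and (4), and let the margins belong to $\mathcal H(\rho,K)$.*

*(a) Let $k\asymp n^{e_1}$ and $h\asymp n^{-e_2}$, where $0<e_1-de_2<2\min\{e_2,\rho(1-e_1)\}$. Then Theorem 1 applies.*

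*(b) Suppose that $D$ has an isolated atom. Take $h\asymp n^{-1/(1+d+1/\rho)}$ and $k\asymp nh^{1/\rho}$. Then, uniformly over $\mathcal H(\rho,K)$,*
$$\widetilde\gamma_n(x)-\gamma(x)=O_{\Pr}\big\{n^{-1/(1+d+1/\rho)}(\log n)^C\big\}.$$

*For $K$ large enough, the following lower bounds hold.*

*(c) For independent observations, no estimator has error $o_{\Pr}\{(n\log^dn)^{-1/(2+d+1/\rho)}\}$ uniformly over $\mathcal H(\rho,K)$.*

*(d) For $\rho\le1$ and the moving maximum with $\pi_0=\pi_1=1/2$, no estimator has error $o_{\Pr}\{n^{-\rho/(2\rho+1)}\}$ uniformly over the margins in $\mathcal H(\rho,K)$ that do not depend on the covariate.*

For $d=1$, the restrictions in (a) are the undersmoothing conditions of Bladt et al. (2025) for power sequences. Parts (b) and (c) show that discrete clusters remove one covariate dimension from the rate. For $d=1$, part (d) shows that the rate in (b) cannot be improved in general, apart from logarithms.

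*Remark.* If only $\beta(j)=O(j^{-\nu})$, take $r=\lceil n^{1/\nu}\log n\rceil$. Part (a) then holds provided $1/\nu<\min\{de_2,(e_1-de_2)/2\}$.

## 5. Conclusion and outlook

For conditional extremes, the independent case is not the limit of attainable accuracy. Clusters carry information about the conditional tail index, and it can be recovered without a parametric model for them.

Several questions remain. Theorem 2 is proved for Markov scores that are independent of the covariates, and in other models the neighbouring covariates may carry further information. We have not determined the optimal rate for discrete clusters when $d\ge2$. Finally, the slow growth of $\mathcal F$ was chosen for the proofs, and we have not studied its calibration in finite samples.

## References

Ahmed, H. and Einmahl, J.H.J. (2019). Improved estimation of the extreme value index using related variables. *Extremes* 22, 553–569.

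Ahmed, H., Einmahl, J.H.J. and Zhou, C. (2025). Extreme value statistics in semi-supervised models. *J. Amer. Statist. Assoc.* 120.

Basrak, B. and Segers, J. (2009). Regularly varying multivariate time series. *Stochastic Process. Appl.* 119, 1055–1080.

Berbee, H. (1979). *Random Walks with Stationary Increments and Renewal Theory*. Mathematisch Centrum, Amsterdam.

Bickel, P.J. (1982). On adaptive estimation. *Ann. Statist.* 10, 647–671.

Bladt, M., Glargaard, L. and Henningsen, T. (2025). Conditional extreme value estimation for dependent time series. arXiv:2503.22366.

Chen, X., Wu, W.B. and Yi, Y. (2009). Efficient estimation of copula-based semiparametric Markov models. *Ann. Statist.* 37, 4214–4253.

Daouia, A., Stupfler, G. and Usseglio-Carleve, A. (2023). Inference for extremal regression with dependent heavy-tailed data. *Ann. Statist.* 51, 2040–2066.

Drees, H. (2000). Weighted approximations of tail processes for β-mixing random variables. *Ann. Appl. Probab.* 10, 1274–1301.

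Drees, H. (2001). Minimax risk bounds in extreme value theory. *Ann. Statist.* 29, 266–294.

Gill, R.D. and Levit, B.Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1, 59–79.

Hall, P. and Welsh, A.H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. *Ann. Statist.* 12, 1079–1084.

Harrison, J.M. (1985). *Brownian Motion and Stochastic Flow Systems*. Wiley.

Hill, B.M. (1975). A simple general approach to inference about the tail of a distribution. *Ann. Statist.* 3, 1163–1174.

Hsing, T. (1991). On tail index estimation using dependent data. *Ann. Statist.* 19, 1547–1569.

Huber, P.J. (1981). *Robust Statistics*. Wiley.

Kulik, R. and Soulier, P. (2020). *Heavy-Tailed Time Series*. Springer.

Li, S. and Peng, L. (2026). Time-varying tails: estimation, inference, and risk measurement. arXiv:2611.06005.

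Newey, W.K. (1988). Adaptive estimation of regression models via moment restrictions. *J. Econometrics* 38, 301–339.

Schick, A. (1986). On asymptotically efficient estimation in semiparametric models. *Ann. Statist.* 14, 1139–1151.

Weissman, I. (1978). Estimation of parameters and large quantiles based on the $k$ largest observations. *J. Amer. Statist. Assoc.* 73, 812–815.

Xiao, Z., Linton, O.B., Carroll, R.J. and Mammen, E. (2003). More efficient local polynomial estimation in nonparametric regression with autocorrelated errors. *J. Amer. Statist. Assoc.* 98, 980–992.

## Appendix A. Proofs of the results from Sections 2 and 3

We write $A\lesssim A'$, or $A=\widetilde O(A')$, if $|A|\le(\log n)^CA'$ for large $n$, where $C$ does not depend on $n$, the data or $(a,\psi)$. For instance $e^N\lesssim1$, and the functions in $\mathcal F$ have $C^2$-norm $\lesssim1$. Put
$$\delta^2=b+r/m,\qquad\text{so that}\qquad 1/n\le\delta^2\le\Delta_n\le n^{-\varepsilon}.$$

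The segments $I$ and $I'$, enlarged by $N$ indices on each side, are more than $r$ apart. At a cost $\beta(r)\to0$ in total variation, we take them to be independent. Define
$$\mathsf Ef=\frac nm\,\mathbb E[1_{\{X_0\in W\}}f],$$
where the expectation is over a fresh copy of the series and everything computed from $I$ is held fixed. Under $\mathsf E$, the variable $s_0$ has density $e^{-s}$ on $(-u,\infty)$.

With probability tending to one, no observed $s_t$ exceeds $2\log n$. Our integrands grow polynomially in $s_0$, so the levels $s_0>2\log n$ contribute $\widetilde O(n^{-2})$ to $\mathsf E$. We discard these levels throughout. The factors $1+|s|$ in Conditions 1.4 and 1.5 are then $\lesssim1$. Two standard blocking results, Lemmas 7 and 8, are proved in Appendix C.

### A.1. Proof of Proposition 1

If $J=0$, then $\mathbb Ef'(D_j)=0$ for all $f\in C_c^2(\mathbb R)$. The law of $D_j$ restricted to $\mathbb R$ is then a multiple of Lebesgue measure, and hence zero. The converse is immediate.

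If $z^*$ is an isolated atom of $D_j$, take two rational bumps supported in the isolating neighbourhood, both positive at $z^*$ and with derivatives of opposite signs there. A linear combination vanishes at $z^*$ and has nonzero derivative there. After scaling, we obtain
$$\psi\in\operatorname{span}\{\psi_i\}\quad\text{with}\quad V(\psi)=0,\quad B(\psi)=1.\tag{5}$$
Hence $J=\infty$. ∎

### A.2. Proof of Theorem 1 (central limit theorem)

We first identify the best estimating function. Extend $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ to $L^2(e^{-s}\mathrm ds\otimes\mathcal L(D))$, so that $\sigma(a,\psi)=\|\Psi_{a,\psi}\|$. For $J<\infty$, put
$$\phi^*(s)=(s-1+1/\lambda)1_{\{s>0\}}-(1-1/\lambda)e^{\lambda s}1_{\{s\le0\}}.$$
This function is continuous. Since $J=\lambda(\lambda-1)$, direct integration gives
$$\|\phi^*-\phi^{*\prime}\|^2+J\|\phi^*\|^2=\lambda^2.\tag{6}$$

**Lemma 2.** *We have $\min_{\mathcal A\times\mathcal F}\sigma^2\to\lambda^{-2}$. Moreover, there is a function $\Psi^*$, not depending on $n$, with $\|\Psi_{a,\psi}-\Psi^*\|^2=\sigma^2(a,\psi)-\lambda^{-2}$ for all $(a,\psi)$.*

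*Proof.* By mollification and Riemann sums, every test function is a $C^1$-limit of elements of $\operatorname{span}\{\psi_i\}$. Each such element belongs to $\mathcal F$ for large $n$.

If $J=\infty$, take $\Psi^*=0$. There are $\psi$ with $B(\psi)=1$ and $V(\psi)$ arbitrarily small, and for these $\sigma^2(\infty,\psi)=V(\psi)$.

Let $J<\infty$. By the Riesz theorem, there is a $\psi^*$ in the $L^2$-closure of the centred test functions with $B(\psi)=\mathbb E[\psi(D)\psi^*(D)]$ and $\mathbb E\psi^*(D)^2=J$. Put $S=\phi^*-\phi^{*\prime}+\phi^*\psi^*$, so that $\|S\|^2=\lambda^2$ by (6). On $(0,\infty)$, the function $\phi^*-\phi^{*\prime}$ is affine with slope one. This and an integration by parts give
$$\langle L_1,\phi^*-\phi^{*\prime}\rangle=1,\qquad\langle L_2,\phi^*-\phi^{*\prime}\rangle=0,\qquad\langle\Omega_a,\phi^*-\phi^{*\prime}\rangle=\langle w_a,\phi^*\rangle.$$
Hence $\langle\Psi_{a,\psi},S\rangle=1$, which proves the stated identity with $\Psi^*=S/\lambda^2$.

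It remains to approximate $\Psi^*$. If $J=0$, take $\psi=0$. Otherwise let $a\to\lambda>1$ and $N\to\infty$, and let $\psi-\mu(\psi)\to\psi^*/\lambda^2$ in $L^2$. Then $B(\psi)\to1-1/\lambda$. By dominated convergence, $w_a\to\phi^*$ and $\Omega_a\to\Omega^*=\int_{-\infty}^{\cdot}\phi^*$ in norm. A calculation on each half-line shows that
$$L_1+(1-1/\lambda)(L_2-\Omega^*)=(\phi^*-\phi^{*\prime})/\lambda^2.$$
Thus $\Psi_{a,\psi}\to\Psi^*$. ∎

Lemmas 3–6 use only Condition 1. They hold on an event that depends on the first segment and has probability tending to one. Let $m_C=n'(k/n)\Pr(X_0\in C)\asymp m$, and let $C_t$ be the cell of $X_t$. Put
$$Z_C(s)=\frac1{m_C}\sum_{t\in I}1_{\{X_t\in C\}}\Big(\frac kn-e^s1_{\{s_t>s\}}\Big).$$
Define $s^*$ by $e^{s^*}=\delta^{-2}(\log n)^{-C_0}$, where $C_0$ is a large constant. Then
$$\mathsf E1_{\{s_0>s^*\}}\lesssim\delta^2,\qquad \mathsf E\big[e^{s_0}1_{\{-N-1\le s_0\le s^*\}}\big]\lesssim1.\tag{7}$$

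**Lemma 3.** *The following hold for all values of the arguments, whether or not they come from the first segment.*

*(i) If $x'\in C$ and $s=s(x',y)\in[-3N,s^*+2N]$, then*
$$\widehat R(x',y)=s+Z_C(s)+\widetilde O(\delta^2e^s),\qquad Z_C(s)\lesssim\delta e^{s/2},\qquad|\widehat R(x',y)-s|\le1/4.$$

*(ii) The quantities $k_W/m_W-1$, $\tau=s(x,\widehat y)$ and $\eta=\gamma(x)/\widehat\gamma-1$ are $\widetilde O(\delta)$. If $X_t\in W$, then $\widehat s_t-s_t\lesssim\delta$ when $s_t\ge-3N$, and $\widehat s_t<-N$ when $s_t<-N-1$.*

*(iii) If $X_t\in W$, $-N-1\le s_t\le s^*$ and $\psi\in\mathcal F$, then*
$$\psi(\widehat D^t)=\psi(D^t)+(\widehat s_t-s_t)\dot\psi(D^t)+\sum_jZ_{C_{t+j}}(s_{t+j})\partial_j\psi(D^t)+\widetilde O(\delta^2e^{s_t}).$$
*Also, $\psi(\widehat D^t)-\psi(D^t)$ and $\dot\psi(\widehat D^t)-\dot\psi(D^t)$ are $\widetilde O(\delta e^{s_t/2})$.*

*Proof.* (i) Let $A_C(s)=m_C^{-1}\#\{t\in I:X_t\in C,\ s_t>s\}$. Apply Lemma 7 to the indicators of cells, and of cells times intervals with endpoints in a grid of mesh $1/n$. By monotonicity, uniformly in $C$ and $s,s'\in[-4N,2\log n]$,
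$$\frac{n_Ck}{nm_C}-1\lesssim\delta,\qquad A_C(s)-e^{-s}\lesssim\delta e^{-s/2}+\delta^2,\qquad A_C(s)-A_C(s')\lesssim|s-s'|+\delta^2.\tag{8}$$
By Condition 1.4, the count in the definition of $\widehat R(x',y)$ lies between the values $m_CA_C(s\pm b')$, for some $b'\lesssim\delta^2$. Hence
$$\widehat R(x',y)=s+\log(k_C/m_C)-\log\{e^sA_C(s)+\widetilde O(\delta^2e^s)\}.$$
For $C_0$ large enough, the arguments of both logarithms tend to one uniformly. Since $Z_C(s)=n_Ck/(nm_C)-e^sA_C(s)$, expanding the logarithms proves (i).

(ii) The bounds on $k_W/m_W-1$ and $\tau$ follow from (8) and the same comparison of counts. By Conditions 1.4 and 1.5, for $X_t\in W$,
$$\log_+(Y_t/\widehat y)/\gamma(x)=(s_t-\tau)_++\widetilde O(b)1_{\{s_t>-1\}}.\tag{9}$$
Summing over $t\in I$ gives
$$\widehat\gamma/\gamma(x)=\frac{m_W}{k_W}\int_\tau^\infty A_W(s)\,\mathrm ds+\widetilde O(b)=1+\widetilde O(\delta).$$
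The claims on $\widehat s_t$ follow from (9) if $Y_t>\widehat y$, and from (i) and monotonicity otherwise.

(iii) If $|D_j^t|>N+1$, then (i), (ii) and the monotonicity of $\widehat R$ in $y$ give $|\widehat D_j^t|>N$. All bumps in this coordinate, and their derivatives, then vanish at both points. For the other lags, (i) gives
$$\widehat D_j^t-D_j^t=Z_{C_{t+j}}(s_{t+j})-(\widehat s_t-s_t)+\widetilde O(\delta^2e^{s_t})\lesssim\delta e^{s_t/2}.$$
Taylor's formula completes the proof. ∎

The next lemma says that the level of an extreme and the shape of its cluster are nearly independent.

**Lemma 4.** *Let $f$ be a function of $(z_j\vee(-N))_{0<|j|\le N}$ whose supremum and Lipschitz constant are $\lesssim1$. Let $G$ be left-continuous, vanish on $(-\infty,-N-1]$, and have total variation $\lesssim1$ on $(-\infty,3\log n]$. Then*
$$\mathsf E\big[G(s_0)\{f(D^0)-\mathbb Ef(D)\}\big]\lesssim\delta^2,$$
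*and the same holds with $G(\widehat s_0)$ in place of $G(s_0)$.*

*Proof.* Since $G(s)=\int1_{\{s>v\}}\mathrm dG(v)$, it suffices to take $G=1_{(v,\infty)}$ with $-N-1\le v\le3\log n$. The first claim is then Condition 1.3.

On $\{X_0\in W\}$, the variable $\widehat s_0$ is a nondecreasing function of $Y_0$. So $\{\widehat s_0>v\}$ agrees almost surely with $\{Y_0>y\}=\{s_0>s(X_0,y)\}$ for some $y$, and $s(x,y)\ge-2N$ by Lemma 3. By Condition 1.4, this event differs from $\{s_0>s(x,y)\}$ by a set of $\mathsf E$-mass $\lesssim b$. The second claim follows. ∎

From now on, $\delta'\lesssim\delta$ denotes the deterministic bound on $|\widehat s_t-s_t|$ in Lemma 3(ii).

**Lemma 5.** *Uniformly over $\mathcal A\times\mathcal F$, the differences $\widehat\mu-\mu$, $\widehat B-B$, $\widehat V^{1/2}-V^{1/2}$ and $\widehat\sigma-\sigma$ are $\widetilde O(\delta)$.*

*Proof.* Let $f$ be one of the nonnegative functions $\psi+\|\psi\|_\infty$, $\dot\psi+\|\dot\psi\|_\infty$ and $(\psi-c)^2$, where $\psi\in\mathcal F$ and $|c|\le\|\psi\|_\infty$. These functions have a $1/n$-net in supremum norm whose log-cardinality is $\lesssim1$. Let $\mathcal K$ be $(\delta',1-\delta']$ or $(-\delta',1+\delta']$. Lemmas 4 and 7 give, uniformly in $f$,
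$$\frac1{m_W}\sum_{t\in I}1_{\{X_t\in W,\,s_t\in\mathcal K\}}f(D^t)=(1-e^{-1})\mathbb Ef(D)+\widetilde O\big(\delta\sqrt{\mathbb Ef(D)}+\delta^2\big).$$
The same holds for $f=1$. The index set of Step 2 lies between these two index sets. Hence the average $\bar f$ of $f(D^t)$ over it satisfies $\bar f^{1/2}-\{\mathbb Ef(D)\}^{1/2}\lesssim\delta$.

By Lemma 3(iii), passing from $D^t$ to $\widehat D^t$ changes $\psi$ and $\dot\psi$ by $\widetilde O(\delta)$ on this set. This gives the first two bounds, and minimising over $c$ gives the third. The fourth follows from (3) and the triangle inequality. ∎

The next lemma is the main step. Its first bound says that the correction cancels the error $\eta$ of the initial Hill estimator, and that no other error from Step 1 matters at order $m^{-1/2}$.

**Lemma 6.** *For the selected $(a,\psi)$, put $\sigma=\sigma(a,\psi)$ and $\Psi_t=\Psi_{a,\psi}(s_t,D^t)$. Then*
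$$\mathsf E\widehat\Psi_0=\eta+\widetilde O(\Delta_n),\qquad\mathsf E(\widehat\Psi_0-\Psi_0)^2\lesssim\delta^2+\delta\sigma^2.$$

*Proof.* We omit the arguments $a$ and $\psi$. Let $\mathcal Z$ be the event that $s_0$ is within $\delta'$ of $-N$ or of $0$, so that $\mathsf E1_{\mathcal Z}\lesssim\delta$. When $s_0$ is replaced by $\widehat s_0$, each of $L_1,L_2,w,\Omega$ changes by
$$\widetilde O(\delta)1_{\{s_0\ge-N-1\}}+\widetilde O(1)1_{\mathcal Z}.\tag{10}$$
In particular, $\mathsf Ew(\widehat s_0)$ and $\mathsf E(L_2-\Omega)(\widehat s_0)$ are $\widetilde O(\delta)$. By Lemma 5, replacing $\widehat\mu,\widehat B$ with $\mu,B$ therefore changes $\mathsf E\widehat\Psi_0$ by $\widetilde O(\delta^2)$.

*The error in the central observation.* As in (10), the difference between $w(\widehat s_0)(\widehat s_0-s_0)$ and $\Omega(\widehat s_0)-\Omega(s_0)$ is $\widetilde O(\delta^2)$ in $L^1(\mathsf E)$. So Lemma 3(iii), (7) and (10) give
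$$\begin{aligned}\mathsf E\big[w(\widehat s_0)\{\psi(\widehat D^0)-\mu\}\big]={}&\mathsf E\big[w(\widehat s_0)\{\psi(D^0)-\mu\}\big]\\&+\mathsf E\big[\{\Omega(\widehat s_0)-\Omega(s_0)\}\dot\psi(D^0)\big]+\Lambda+\widetilde O(\delta^2),\end{aligned}$$
where
$$\Lambda=\sum_j\mathsf E\big[1_{\{s_0\le s^*\}}w(s_0)\,\partial_j\psi(D^0)\,Z_{C_j}(s_j)\big].$$
By Lemma 4, the first term on the right is $\widetilde O(\delta^2)$. By Lemma 4 and $\mathsf E\Omega(s_0)=0$, the second is $B\,\mathsf E\Omega(\widehat s_0)+\widetilde O(\delta^2)$. This cancels the term $-B\Omega$ in (2), leaving
$$\mathsf E\widehat\Psi_0=\mathsf EL_1(\widehat s_0)+B\,\mathsf EL_2(\widehat s_0)+\Lambda+\widetilde O(\delta^2).$$
The events $\{\widehat s_0>0\}$ and $\{s_0>\tau\}$ differ by $\mathsf E$-mass $\lesssim b$. On their intersection, (9) gives $\widehat s_0=(1+\eta)(s_0-\tau)+\widetilde O(b)$. Integrating against $e^{-s}\mathrm ds$, we obtain
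$$\mathsf EL_1(\widehat s_0)=e^{-\tau}\eta+\widetilde O(\delta^2),\qquad\mathsf EL_2(\widehat s_0)=e^{-\tau}\eta^2+\widetilde O(\delta^2).$$
As $\tau,\eta\lesssim\delta$, it follows that $\mathsf E\widehat\Psi_0=\eta+\Lambda+\widetilde O(\delta^2)$.

*The errors in the neighbours.* By linearity, it suffices to bound $\Lambda$ for the $\widetilde O(1)$ deterministic pairs $(a,\psi_i)$ with $i\le N$. For such a pair, the definition of $Z_C$ gives $\Lambda=\sum_{t\in I}\zeta(X_t,s_t)$, where, for $x'\in C$,
$$\zeta(x',s)=\frac1{m_C}\sum_j\mathsf E\Big[1_{\{s_0\le s^*,\,X_j\in C\}}w(s_0)\,\partial_j\psi_i(D^0)\Big(\frac kn-e^{s_j}1_{\{s>s_j\}}\Big)\Big].$$
This function is deterministic, and $\mathbb E\zeta(X_0,s_0)=0$. Where the integrand is nonzero, we have $s_0>-N$ and $|s_j-s_0|\le N$. By Condition 1.1, the event $\{X_j\in C\}$ has conditional probability $O(h^d)$ given $(X_0,s_0)$, whereas $m_C\asymp kh^d$. With (7), this yields
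$$\zeta(x',s)\lesssim n^{-1}+k^{-1}1_{\{s>-2N\}},\qquad \mathbb E\zeta(X_0,s_0)^2\lesssim(nk)^{-1}.$$
Lemma 7 now gives $\Lambda\lesssim\sqrt{r/k}$, which proves the first claim.

*The second moment.* By Lemma 3(iii), Lemma 5 and (7), replacing $\widehat\mu,\widehat B,\widehat D^0$ with $\mu,B,D^0$ changes $\widehat\Psi_0$ by $\widetilde O(\delta)$ in $L^2(\mathsf E)$. The only jump of $L_1+B(L_2-\Omega)$ is at zero and has size $B-1$. Replacing $\widehat s_0$ with $s_0$ thus causes a further change of
$$\widetilde O(\delta)1_{\{s_0\ge-N-1\}}+\widetilde O\big(|1-B|+|\psi(D^0)-\mu|\big)1_{\mathcal Z}.$$
By Lemma 4, its second moment is $\lesssim\delta^2+\delta\{(1-B)^2+V\}$.

It remains to check that $(1-B)^2+V\lesssim\sigma^2$. For $a=\infty$ the two sides are equal. For finite $a$, we have $1\lesssim\|\Omega1_{(-\infty,0]}\|$, so the negative half-line in (3) gives $B\lesssim\sigma$. The positive half-line gives $|1-B(1+1/a)|\le\sigma$. Hence $1\lesssim\sigma$, which suffices. ∎

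Put
$$U=\frac1{m_W}\sum_{t\in I'}1_{\{X_t\in W\}}\widehat\Psi_t-\mathsf E\widehat\Psi_0,$$
which is centred given the first segment. Since $\widehat\gamma=\gamma(x)/(1+\eta)$, Lemmas 3(ii) and 6 yield
$$\widetilde\gamma^{(1)}/\gamma(x)-1=\{1+\widetilde O(\delta)\}U+\widetilde O(\Delta_n).\tag{11}$$
Lemma 5 gives
$$\sigma\le\min_{\mathcal A\times\mathcal F}\sigma+\widetilde O(\delta).\tag{12}$$
If $\Gamma$ is a function of the form (2), or the difference of two such functions, then expanding the square and applying Lemma 4 gives
$$\mathsf E\,\Gamma(s_0,D^0)^2=\|\Gamma\|^2+\widetilde O(\delta^2).\tag{13}$$

*Proof of Theorem 1.* Let $\Psi^\circ$ be the function (2) at a deterministic minimiser of $\sigma$ over $\mathcal A\times\mathcal F$, and put $\Psi_t^\circ=\Psi^\circ(s_t,D^t)$. By (12) and Lemma 2, both $\Psi^\circ$ and the selected $\Psi_{a,\psi}$ converge in norm to $\Psi^*$. Lemma 6 and (13) give
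$$\mathsf E(\Psi_0^\circ)^2\to\lambda^{-2},\qquad\mathsf E(\widehat\Psi_0-\Psi_0^\circ)^2\to0,$$
the latter uniformly on the event of Lemmas 3–6.

Apply Lemma 8 to $\widehat\Psi_t-\Psi_t^\circ$, conditionally on the first segment. It shows that replacing $\widehat\Psi_t$ by $\Psi_t^\circ$ changes $U$ by $o_{\Pr}(m^{-1/2})$. The same argument applies to $\widetilde\gamma^{(2)}$, with the same $\Psi^\circ$. By (11),
$$\widetilde\gamma_n(x)/\gamma(x)-1=\frac1{2m_W}\sum_{t\in I\cup I'}\big(1_{\{X_t\in W\}}\Psi_t^\circ-\mathbb E[1_{\{X_t\in W\}}\Psi_t^\circ]\big)+o_{\Pr}(m^{-1/2}).$$
The sums over $I$ and $I'$ are independent, and $2m_W\sim m$. Lemma 8 completes the proof. ∎

### A.3. Proof of Theorem 2 (efficiency)

Fix $\phi\in\Phi$. For bounded $\theta$ and large $n$, the map $T_{-\theta/\sqrt m}$ is $2$-Lipschitz and equals the identity near $-\infty$. It is affine with slope $e^{-\theta/\sqrt m}$ on a fixed neighbourhood of $[0,\infty)$. So Condition 1 holds under $\Pr_\theta$, with a constant multiple of $b$ and a smaller $\varepsilon$. Theorem 1 thus applies along every bounded sequence $\theta_n$, which proves the equality for $\widetilde\gamma_n(x)$.

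For the lower bound, we may suppose that we observe each $X_t$, together with $T_{\theta/\sqrt m}(s_t)$ if $X_t\in W$ and $s_t$ otherwise. Indeed, the data are a function of these variables that does not involve $\theta$. Let $p$ be the density of $(\xi_1,\ldots,\xi_n)$. Because $T$ is a flow, the Fisher information does not depend on $\theta$, and equals
$$\mathcal I_n=\frac1m\,\mathbb E\Big(\sum_{t=1}^n1_{\{X_t\in W\}}S_t\Big)^2,\qquad S_t=\phi'(s_t)+\phi(s_t)\,\partial_t\log p.$$
Given $\xi_t=v$, the variable $1+\partial_t\log p$ is the score for $v$ of the conditional law of the observed neighbours of $\xi_t$. It has mean zero and variance at most $J(v)$. Hence
$$\mathbb ES_t^2\le\frac kn\big\{\|\phi-\phi'\|^2+J\|\phi\|^2+o(1)\big\}.$$
Since $S_t=\partial_t\{\phi(s_t)p\}/p$, it has mean zero given the other coordinates. By the Markov property, $S_{t'}$ does not involve $\xi_t$ if $|t-t'|\ge2$, so these cross terms vanish. By Condition 1.1 and the Cauchy–Schwarz inequality, the terms with $|t-t'|=1$ contribute $O(h^d)$ to $\mathcal I_n$. Therefore
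$$\limsup_{n\to\infty}\mathcal I_n\le\|\phi-\phi'\|^2+J\|\phi\|^2.$$

The van Trees inequality (Gill and Levit, 1995) states that, in a continuously differentiable family with information $\mathcal I_n$, every estimator of $\theta\in[-A,A]$ has maximal mean squared error at least $(\mathcal I_n+\pi^2/A^2)^{-1}$. Apply it to $\sqrt m\{\check\gamma_n/\gamma(x)-1\}$, truncated to $[-A,A]$. The squared error of this estimator is at most the loss in the theorem plus a uniform $o(1)$. Letting $n\to\infty$ and then $A\to\infty$ gives the lower bound $(\|\phi-\phi'\|^2+J\|\phi\|^2)^{-1}$.

Finally, shift $\phi^*$ slightly to the left, mollify it, and cut it off near $-\infty$. This produces elements of $\Phi$ that converge in norm to $\phi^*$, together with their derivatives. The result follows from (6). ∎

### A.4. Proof of Theorem 3 (faster rates)

For large $n$, the function $\psi$ in (5) belongs to $\mathcal F$, and $\sigma(\infty,\psi)=0$. By (12), the selected pair has $\sigma\lesssim\delta$. Lemma 6 and (13) give $\mathsf E\widehat\Psi_0^2\lesssim\delta^2$. Conditionally on the first segment, Lemma 7 then shows that, with probability tending to one,
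$$U\lesssim\delta\sqrt{r/m}+r/m\lesssim\delta^2.$$
Insert this in (11), and argue in the same way for $\widetilde\gamma^{(2)}$. ∎

## Appendix B. Proofs of the results from Section 4

*Proof of Lemma 1.* (a) The process is reversible, with standard exponential stationary law. Started at $v$, it avoids zero up to time $t$ with probability at most $e^{v/2-\omega^2t/8}$. Two copies driven by the same noise have met by the time the larger one hits zero, which gives geometric $\beta$-mixing.

Let $D_j=\omega\mathbb B_j-\omega^2|j|/2$, where $\mathbb B$ is a two-sided Brownian motion. Given $\xi_0=v$, the process coincides with $v+D$ on $[-l,l]$ unless it hits zero there. By Doob's inequality, that event has probability at most $2\exp\{l\omega^2(\rho^2+\rho)/2-\rho v\}$. This proves (4). Gaussian integration by parts gives
$$B(\psi)=-\mathbb E[\psi(D)(\mathbb B_1+\mathbb B_{-1})]/\omega,$$
and test functions are dense in $L^2$, so $J=2/\omega^2$.

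Let $\varphi$ be the $\mathrm N(0,\omega^2)$ density. The transition density from $v$ to $z>0$ is (Harrison, 1985)
$$\varphi(z-v+\omega^2/2)+e^{-z}\varphi(z+v-\omega^2/2)+e^{-z}\int_{z+v-\omega^2/2}^\infty\varphi.$$
Call the three terms $p_1,p_2,p_3$. By reversibility and the Cauchy–Schwarz inequality,
$$J(v)\le2\sum_{i=1}^3\int_0^\infty\frac{(\partial_vp_i)^2}{p_i}\,\mathrm dz.$$
The first integral is at most $\omega^{-2}$, and the other two tend to zero as $v\to\infty$. So Condition 2 holds.

(b) The process is $q$-dependent. Write $M_t$ for the moving maximum. Then $\xi_t$ is an increasing function of $M_t$, with $\xi_t=\log M_t+O(1/M_t)$. For $K'$ large, (4) is trivial unless $v>K'l/2$, so assume this. Write $\{\xi_0>v\}=\{M_0>z\}$, where $z\asymp e^v$.

Given $M_0>z$, the following holds with probability $1-O(le^{l-v})$: exactly one index $i$ has $\pi_iP_{-i}>z$, and every other $P_j$ with $|j|\le l+q$ is below $e^{-l-1}z$. The law of $i$ is within $O(le^{l-v})$ of $(\pi_i)$. On this event,
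$$D_j^0\vee(-l)=\log(\pi_{i+j}/\pi_i)\vee(-l)+O(e^{l-v}),\qquad|j|\le l,$$
where weights with indices outside $\{0,\ldots,q\}$ are zero. This proves (4), with $D_j=\log(\pi_{i+j}/\pi_i)$ and $i$ drawn from $(\pi_i)$. Each $D_j$ takes finitely many values, and some $D_j$ is finite with positive probability. ∎

*Proof of Theorem 4.* For (a) and (b), let $s=s(x',y)\ge-3N$. For large $n$ this forces $y\ge K$ and $\alpha(x')\log y=u+s+O(1)$. Hence $\log y\lesssim1+|s|$. Since $h\log n\to0$, we also have $y^{-\rho\alpha(x'')}\lesssim(k/n)^\rho$ for every $x''$ in the cell of $x'$. The Lipschitz bounds and (4) now give Conditions 1.3–1.5 with
$$b\lesssim h+(k/n)^\rho.$$
Condition 1.2 holds with $r\asymp\log n$. As $m\asymp kh^d$,
$$\Delta_n\lesssim h+(k/n)^\rho+(kh^d)^{-1}+k^{-1/2}.$$
In (a), $\sqrt m\,\Delta_n$ decays polynomially. In (b), $k\asymp h^{-d-1}$ and so $\Delta_n\lesssim h$. Theorem 3 applies along every sequence of margins in $\mathcal H(\rho,K)$, which gives the uniform bound.

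For (c) and (d) we use two-point arguments in the manner of Hall and Welsh (1984). Let $v\to\infty$ and $\epsilon=e^{-\rho v}$. For $0\le t\le\epsilon$, let $G_t$ be the law of $\exp\{E+t(E-v)_+\}$, where $E$ is standard exponential. For $y\ge1$,
$$-\log\overline G_t(y)=\frac{\log y+tv}{1+t}-\frac{t(v-\log y)_+}{1+t},$$
and the last fraction is at most $y^{-\rho}/\rho$. The law $G_t$ has $\gamma=1+t$, and its Kullback–Leibler divergence from $G_0$ is $O(e^{-v}t^2)$.

For (c), compare the margins $G_0$ and $G_{t(x')}$, where $t(x')=(\epsilon-|x'-x|/v)_+$. Both belong to $\mathcal H(\rho,K)$ for large $K$. The divergence between the samples is $O(nv^d\epsilon^{2+d+1/\rho})$, which is bounded if $\epsilon=(n\log^dn)^{-1/(2+d+1/\rho)}$.

For (d), let $Y_t=\max(Y_t',Y_{t-1}')$, where the $Y_t'$ are independent of each other and of the covariates, with common law $G_0$ or $G_\epsilon$. In both cases the scores are those of the stated moving maximum. The margins $G_0^2$ and $G_\epsilon^2$ belong to $\mathcal H(\rho,K)$ because $\rho\le1$. The divergence is $O(n\epsilon^{2+1/\rho})$, which is bounded if $\epsilon=n^{-\rho/(2\rho+1)}$.

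In each case the two values of $\gamma(x)$ differ by $\epsilon$. An estimator with error $o_{\Pr}(\epsilon)$ would yield a consistent test between two sequences of laws with bounded divergence, which is impossible. ∎

## Appendix C. Blocking lemmas

We use Berbee's (1979) coupling in the following form. Any $q$ blocks of the series that are separated by at least $r$ time steps can be coupled with independent copies, so that all agree outside an event of probability $q\beta(r)$. Below, $f$ is a deterministic function, possibly depending on $n$, and $f_t=f((X_{t+j},Y_{t+j})_{|j|\le N})$. Both lemmas also hold with $I'$ in place of $I$.

**Lemma 7.** *Assume Condition 1.2, and consider a finite family of bounded functions $f$ whose log-cardinality is $\lesssim1$. With probability tending to one, simultaneously over the family,*
$$\sum_{t\in I}(f_t-\mathbb Ef_t)\lesssim\sqrt{rn\,\mathbb Ef_0^2}+r\|f\|_\infty.$$

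*Proof.* Cut $I$ into blocks of length $r+2N\le3r$. Couple the odd blocks with independent copies, and likewise the even blocks. The couplings fail with probability at most $n\beta(r)$. Each centred block sum is bounded by $6r\|f\|_\infty$ and has variance at most $9r^2\mathbb Ef_0^2$. Bernstein's inequality and a union bound give the claim. ∎

**Lemma 8.** *Assume the hypotheses of Theorem 1. If $f_0\lesssim1_{\{X_0\in W,\,s_0>-2N\}}$ and $\mathsf Ef_0^2\to\varsigma^2\in[0,\infty)$, then*
$$m_W^{-1/2}\sum_{t\in I}(f_t-\mathbb Ef_t)\overset d\to\mathrm N(0,\varsigma^2).$$

*Proof.* The assumption $\sqrt m\,\Delta_n\le n^{-\varepsilon}$ implies that $r/\sqrt m$ and $rh^d$ decay polynomially. By Condition 1.1, $\operatorname{cov}(f_0,f_j)\lesssim h^dm/n$ for $j\ne0$. A sum over $l\le3r\log n$ consecutive indices therefore has variance $l(m/n)\{\varsigma^2+o(1)\}$.

Alternate large blocks of length $\lceil r\log n\rceil$ with small blocks of length $r+2N$, and couple each of the two families with independent copies. The coupled small blocks have total variance $o(m)$, and the coupled large blocks have total variance $m_W\{\varsigma^2+o(1)\}$. Every block sum, including an incomplete last one, is $\widetilde O(r)=o(\sqrt m)$. Lindeberg's theorem gives the result if $\varsigma>0$, and Chebyshev's inequality gives it if $\varsigma=0$. ∎
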